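\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}

\newcommand{\re}{{\mathbb R}}
\newcommand{\co}{{\mathbb C}}
\newcommand{\z}{{\mathbb Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}

\title{The converse of Poncelet's general closing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Poncelet's general theorem for nested circles has an exact converse. If infinitely many convex
$n$-gons inscribed in a circle have their sides tangent to $n$ given inner circles, then all the circles belong
to one pencil. This holds for every~$n$, and also for Emch's circular series with a fixed outer circle.
For conics the converse is false, and counterexamples arise from right-angled hyperbolic polygons. We show that
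it survives in two forms: after removing finitely many conics from each pencil, and, for ellipses, under an
arithmetic condition on the rotation numbers.

\smallskip

\begin{flushright}
\noindent \textbf{AMS 2020} {\em subject classification: 51N15, 14H52, 37E10}
\end{flushright}
\end{abstract}
\bigskip

\begin{center}
\textbf{1. Introduction}
\end{center}
\medskip

A closing theorem is usually proved by finding a measure that is preserved by each step of the construction.
We ask whether a polygon can close for any other reason. For convex polygons whose sides touch given circles
we show that it cannot, whatever the number of sides.

{\em Poncelet's general theorem}~\cite{Pons} deals with a polygon whose sides touch different curves.
Let circles $\alpha_1, \ldots , \alpha_n$ lie inside a circle $\delta$ and belong to one pencil with it.
If there is a convex $n$-gon inscribed in $\delta$ whose $k$th side touches $\alpha_k$ for each $k$, then every
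point of $\delta$ is the first vertex of such an $n$-gon. The standard proof goes back to Jacobi
(see~\cite{BKOR} for the history). All circles of the pencil generate the same probability measure on~$\delta$.
The chords tangent to $\alpha_k$ cut off arcs of a constant mass $\rho_k$, and the polygon closes precisely when
$\rho_1 + \cdots + \rho_n = 1$. The same argument works for pencils of conics~\cite{F, LM}.

In {\em Emch's theorem} the chords are replaced by circles tangent to two given ones. Protasov~\cite{P} extended
it to the case when each of the two given circles changes from step to step within a pencil containing~$\delta$.
Avksentyev and Protasov~\cite{AP} then found the invariant measure responsible for this theorem. It
includes the measures for the Poncelet, Steiner and Zigzag theorems as special cases.

In all these results the pencil is a hypothesis, and its role is to make the measures of different steps coincide.
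Is it necessary? For arbitrary smooth curves in place of circles there are plenty of other closing
configurations~\cite{HW}, so the question is an algebraic one. Each side imposes a biquadratic relation on its two
ends. Closed chains of three and of four such relations were classified, in the setting of flexible polyhedra,
by Bricard~\cite{Br} and by Izmestiev~\cite{I}. We know of no converse to Poncelet's general theorem for
arbitrary~$n$. The difficulty is that the composition of $n$ relations has $2^n$ branches, and one has to
exclude that even one of them is the identity.

Theorem~\ref{th1} gives the converse for circles, with no restriction on $n$ and no assumption of general position.
Its proof shows that each new vertex of the polygon adjoins a new square root to the field generated by the
previous vertices. This strategy was used by White~\cite{W}, by Adeleke, Glass and Morley~\cite{AGM}, and by
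Cohen~\cite{C} to prove that the maps $x+1$ and $x^p$ generate a free group. In our case the coincidences
that could stop the growth of the field are excluded by hyperbolic geometry: every step preserves a
certain segment in the disc bounded by~$\delta$.

Section~2 contains the statements and their special cases. The algebraic tools are prepared in Section~3, and the main
theorem is proved in Section~4. We then turn to conics. In Section~5 we prove the converse for conics in any
position, up to finitely many exceptions in each pencil. In Section~6 we prove it for ellipses, provided no proper partial
sum of the masses is a multiple of~$1/2$. Section~7 presents closing theorems for ellipses that have no invariant
measure at all, so some exceptions are unavoidable. We do not obtain a complete list of the exceptions for ellipses.

Throughout, the plane is $\co$, the circle $\delta$ is $|z| = 1$, and $D$ is the open unit disc, which we also
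regard as the hyperbolic plane. We put $z^* = 1/\bar z$. A M\"obius map is a map $z \mapsto (az+b)/(cz+d)$.

\bigskip
\begin{center}
\textbf{2. The main result}
\end{center}
\medskip

\begin{theorem}\label{th1}
Let $\alpha_1, \ldots , \alpha_n$ be circles inside $\delta$. If there are infinitely many convex $n$-gons
inscribed in $\delta$ whose $k$th side touches $\alpha_k$ for each $k$, then
$\delta, \alpha_1, \ldots , \alpha_n$ belong to one pencil.
\end{theorem}
We prove it in a form that refers only to measures.
\begin{defi}\label{d1}
For $b, b' \in D$, let $\mu_{b,b'}$ be the probability measure on $\delta$ proportional to
\begin{equation}\label{mu}
\frac{|dz|}{|z-b|\, |z-b'|}\, .
\end{equation}
The {\em step with poles $b, b'$ and mass} $\rho \in (0,1)$ is the map $P: \delta \to \delta$ such that the
counterclockwise arc from $z$ to $P(z)$ has $\mu_{b,b'}$-measure $\rho$ for every $z$.
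\end{defi}
A step is an analytic diffeomorphism with rotation number $\rho$. Its inverse is the step with the same poles
and mass $1-\rho$.
\smallskip

\noindent \textbf{Theorem~\ref{th1}'}. {\em Let $P_k$ be a step with poles $b$ and $b_k$, $k = 1, \ldots , n$, where
$b$ does not depend on~$k$. Suppose that, for infinitely many $z_0 \in \delta$, the counterclockwise arcs
from $z_{k-1}$ to $z_k = P_k(z_{k-1})$, $k = 1, \ldots , n$, make up exactly one turn. Then $b_1 = \cdots = b_n$.}
\smallskip

It is derived from the following statement, in which the number of turns is arbitrary.
\begin{theorem}\label{th2}
Let $P_1, \ldots , P_n$, $n \ge 1$, be steps, each having two different poles and mass different from $1/2$.
If every two consecutive steps have exactly one pole in common, then $P_n \circ \cdots \circ P_1$ is not a
M\"obius map. In particular, it has only finitely many fixed points.
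\end{theorem}
Let us see what these statements give for the classical constructions.
\smallskip

\textbf{1. Circles: Poncelet's theorem.} Let $\alpha$ be a circle inside $\delta$, and let $b \in D$ be the limit
point of the pencil $\{\delta, \alpha\}$. This point determines the pencil, and $b = 0$ when the circles are
concentric. On $\delta$, the power with respect to $\alpha$ is proportional to $|z-b|^2$. Hence the
Jacobi-Bertrand measure (see~\cite{AP}) is $\mu_{0,b}$. Thus the two tangents from a point of $\delta$ to $\alpha$
define two mutually inverse steps with poles $0, b$, the {\em Poncelet maps} of $\alpha$.
Their masses differ from $1/2$, because the tangents are different.

In Theorem~\ref{th1} we may assume, after a reflection, that infinitely many of the polygons are oriented
counterclockwise. One of the $2^n$ choices of tangents occurs for infinitely many of them, and
Theorem~\ref{th1}' applies. So Theorem~\ref{th1} follows from Theorem~\ref{th1}'.
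\smallskip

\textbf{2. Circular series: Emch's theorem.} Let $\alpha$ lie inside $\delta$, and $\delta$ inside a circle $\beta$.
By~\cite[Theorem 1]{AP}, all circles inscribed in the annulus between $\alpha$ and $\beta$ cut from $\delta$
arcs of equal mass with respect to the measure $|dz|/\sqrt{|f_{\alpha}f_{\beta}|}$, where $f_{\alpha}, f_{\beta}$ are the powers.
This is the measure~(\ref{mu}) whose poles are the limit points of the pencils $\{\delta, \alpha\}$ and
$\{\delta, \beta\}$. Hence Theorem~\ref{th1}' gives a converse to the generalized Emch theorem of~\cite{P, AP}.
\begin{cor}\label{c1}
Let $\alpha_k, \delta, \beta_k$ be nested circles, $k = 1, \ldots , n$, and let
$\delta, \beta_1, \ldots , \beta_n$ belong to one pencil. Consider circular series whose $k$th circle is
inscribed in the annulus between $\alpha_k$ and $\beta_k$ and meets $\delta$ at $z_{k-1}$ and $z_k$.
If infinitely many of them close after going once around~$\delta$, then
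$\delta, \alpha_1, \ldots , \alpha_n$ belong to one pencil.
\end{cor}

\textbf{3. Self-intersecting polygons.} For non-convex polygons we apply Theorem~\ref{th2} directly.
\begin{cor}\label{c2}
Let $\alpha_1, \ldots , \alpha_n$ be circles inside $\delta$, none of them concentric with~$\delta$.

(a) If infinitely many closed $n$-sided broken lines inscribed in $\delta$ have their $k$th sides tangent
to~$\alpha_k$, then two consecutive circles belong to one pencil with $\delta$.

(b) If the pencils $\{\delta, \alpha_k\}$ are all different and the Poncelet map of each $\alpha_k$ has odd or
infinite order, then these maps generate the free product of their cyclic groups.
\end{cor}
Indeed, in (b) every nontrivial power of a Poncelet map is a step with the same poles and with mass different from $1/2$.
\smallskip

\textbf{4. Ellipses.} The equation of an ellipse $\alpha$ lying inside $\delta$ restricts on $\delta$ to a
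trigonometric polynomial of degree at most two without zeros. It is therefore proportional to
$|z-b|^2|z-b'|^2$ with $b, b' \in D$. By Khovansky's form of the Jacobi-Bertrand measure (see~\cite{AP}),
the Poncelet maps of $\alpha$ are steps with poles $b, b'$. Two ellipses belong to one pencil with $\delta$
if and only if they have the same poles. The poles of an ellipse coincide only when it has double complex contact
with~$\delta$.

\bigskip
\begin{center}
\textbf{3. Chains of quadratic extensions}
\end{center}
\medskip

Let $B$ be a set of four points on the Riemann sphere, and let $X: E \to \co \cup \{\infty\}$ be the double
cover branched over $B$. We take a ramification point for the zero of the elliptic curve~$E$. Then
$X(u) = X(v)$ if and only if $u = \pm v$, and $X(u) \in B$ if and only if $2u = 0$.
\begin{defi}\label{d2}
For $a \in E$ with $2a \ne 0$, the {\em link} $(B, a)$ is the curve
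$\{(X(u), X(u+a)) \ | \ u \in E\}$. A {\em chain} of links $(B_k, a_k)$, $k = 1, \ldots , n$, is a sequence
$x_0, \ldots , x_n$ of nonconstant elements of an algebraic function field such that
$(x_{k-1}, x_k)$ lies on the $k$th link. The chain is {\em reduced} if $B_k \ne B_{k+1}$ for all $k$.
\end{defi}
A link is symmetric, so a chain can be reversed. We write $E_k, X_k$ for the curve and the cover of the $k$th link, and put
$$
K_k \, = \, \co(x_{k-1}, x_k)\, , \qquad L_{i,j} \, = \, \co(x_i, \ldots , x_j)\, .
$$
Since $2a_k \ne 0$, the field $K_k$ is the function field of $E_k$, with $x_{k-1} = X_k(u)$ and
$x_k = X_k(u + a_k)$. It is a quadratic extension of both $\co(x_{k-1})$ and $\co(x_k)$, and in both cases the
branch set is~$B_k$.

The {\em class} of a nonzero rational function is the set of points of the sphere at which it has odd order.
It determines the function up to a square factor, and it is the branch set of the square root of the function.
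Let $f \in \co(x_{k-1})$ have class $S$. We denote by $N_k(S)$ the class of the norm of $f$ from $K_k$ to $\co(x_k)$.
As a function on $E_k$, $f$ has odd order exactly at the points $w$ with $X_k(w) \in S \setminus B_k$. Hence $N_k(S)$
consists of the points that occur an odd number of times in the list
\begin{equation}\label{list}
X_k(w + a_k)\, , \qquad w \in X_k^{-1}(S \setminus B_k)\, .
\end{equation}
This list does not change when the link is reversed.

We call a chain {\em simple} if $K_1$ is the only quadratic extension of $\co(x_0)$ contained in $L_{0,n}$, and
$K_n$ is the only quadratic extension of $\co(x_n)$ contained in $L_{0,n}$. A chain with one link is simple.
A {\em subchain} is a part $x_i, \ldots , x_j$ with $i < j$.
\begin{lemma}\label{l1}
Suppose a chain is reduced and all its proper subchains are simple. Then $[L_{k-1,n} : L_{k,n}] = 2$ for
$k = 1, \ldots , n$. In particular, $x_0 \notin \co(x_n)$.
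\end{lemma}
{\tt Proof.} The degree is at most two. If it is one, then $k < n$ and $K_k$ is a quadratic extension of $\co(x_k)$
contained in $L_{k,n}$. The subchain $x_k, \ldots , x_n$ is simple, so $K_k = K_{k+1}$. Comparing the branch sets, we get
$B_k = B_{k+1}$, a contradiction.

{\hfill $\Box$}
\medskip

\begin{lemma}\label{l2}
Suppose a reduced chain is not simple, but all its proper subchains are. Then $n \ge 2$ and, after
reversing the chain if necessary, the following holds.

(a) If $f \in \co(x_1)$ has class $B_1$, then $rf$ is a square in $L_{1,n}$ for some nonzero $r \in \co(x_n)$.

(b) Either $N_2(B_1) = \varnothing$, or $n \ge 3$ and $N_2(B_1) = B_3$.
\end{lemma}
{\tt Proof.} After a reversal, there is $r \in \co(x_n)$ such that $\sqrt{r}$ lies in $L_{0,n}$ but not
in~$K_n$. The subchain $x_1, \ldots , x_n$ is simple, so $\sqrt{r} \notin L_{1,n}$. Thus
$L_{1,n}(\sqrt{r}) = L_{0,n} = L_{1,n}(\sqrt{f})$, which gives (a).

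By Lemma~\ref{l1}, the extension $L_{1,n} = K_2 L_{2,n}$ of $L_{2,n}$ is quadratic. Its nontrivial automorphism
fixes $r$ and takes $f$ to its conjugate $f'$ in $K_2$ over $\co(x_2)$. Taking the norm of $rf$, we see that
$ff'$ is a square in $L_{2,n}$. If it is a square already in $\co(x_2)$, then its class $N_2(B_1)$ is empty.
Otherwise its square root generates a quadratic extension of $\co(x_2)$ inside $L_{2,n}$. Then $n \ge 3$, and this
extension is $K_3$, because the subchain $x_2, \ldots , x_n$ is simple.

{\hfill $\Box$}
\medskip

Thus a failure of simplicity in a chain of any length is visible on three consecutive links.

\bigskip
\begin{center}
\textbf{4. Proof of the main theorem}
\end{center}
\medskip

First we represent steps by links. Let $M$ be a M\"obius map of $D$ onto itself. The identity
$|M(z) - M(b)|^2 = |z-b|^2 |M'(z)| |M'(b)|$ shows that $M$ takes $\mu_{b,b'}$ to $\mu_{M(b), M(b')}$.
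So $M$ conjugates steps to steps of the same mass.

Let $b \ne b'$ and $B = \{b, b', b^*, b'^*\}$. A suitable $M$ takes the poles to $\pm \sqrt{\kappa}$ with
$0 < \kappa < 1$. Then the double cover branched over $B$ is given by the Jacobi sine of modulus $\kappa$, namely
$X(u) = \sqrt{\kappa}\, {\rm sn}\, (4Ku + K)$, where $K$ is the complete elliptic integral. Returning to arbitrary
poles, we obtain from the classical properties of this function that $E = \co / (\z + i\tau \z)$ with $\tau > 0$, and:
\begin{itemize}
\item $X^{-1}(D)$ is the strip $|{\rm Im}\, u| < \tau/4$, and the poles are $X(0)$ and $X(1/2)$;
\item the preimage of the hyperbolic segment $I$ joining the poles is the real axis;
\item $X$ maps each of the two boundary circles ${\rm Im}\, u = \pm \tau/4$ bijectively onto $\delta$ and takes $|du|$
to $\mu_{b,b'}$. As ${\rm Re}\, u$ increases, the image moves counterclockwise for the lower circle and
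clockwise for the upper one.
\end{itemize}
Hence the step $P$ of mass $\rho$ is the map $X(u) \mapsto X(u + \rho)$ on the lower circle. On the upper circle the same
formula gives $P^{-1}$. If $\rho \ne 1/2$, then the graph of $P$ lies on the link $(B, \rho)$. So, for steps
$P_1, \ldots , P_n$ with different poles and with masses $\rho_k \ne 1/2$, the germs
\begin{equation}\label{germs}
x_0 = z\, , \qquad x_k = P_k \circ \cdots \circ P_1(z)
\end{equation}
form a chain. We denote by $I_k$ the segment joining the poles of $P_k$. It is important that
translation by the real number $\rho_k$ preserves both the strip and the real axis.
\medskip

{\tt Proof of Theorem~\ref{th2}.} The chain~(\ref{germs}) is reduced. By Lemma~\ref{l1}, it suffices to show that all its
subchains are simple. Assume the contrary and take a shortest subchain that is not. The hypotheses are preserved by
passing to a subchain and by reversal. So we may renumber the steps and assume that Lemma~\ref{l2} holds for the
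whole chain, with some $f$ and~$r$.
\smallskip

{\em The segment $I_3$ lies in $I_2$.} Exactly one pole of $P_1$ is not a pole of $P_2$. Write it as $X_2(w)$, where
$w$ is in the strip and $2w \ne 0$. For $S = B_1$, the list~(\ref{list}) has two entries in~$D$, namely
\begin{equation}\label{two}
X_2(w + \rho_2) \qquad \mbox{and} \qquad X_2(-w + \rho_2) = X_2(w - \rho_2)\, .
\end{equation}
They are different, because $2w \ne 0$ and $2\rho_2 \ne 0$ in $E_2$. By Lemma~\ref{l2}(b), we have $n \ge 3$ and
$N_2(B_1) = B_3$, so the points~(\ref{two}) are the poles of $P_3$. One of them is a pole $e$ of~$P_2$. Therefore $w$ is real,
and both points lie on $I_2$. Thus $I_3$ is a proper part of $I_2$ having the common endpoint $e$ with it. The other
pole $c$ of $P_2$ does not belong to $I_3$.
\smallskip

{\em Moving $f$ to the third link.} Let $f'$ be the conjugate of $f \in K_2$ over $\co(x_2)$. The function $ff'$ has
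class $B_3$, so $ff' = s^2$, where $s \in K_3$ and the conjugate of $s$ over $\co(x_2)$ is $-s$. Also $f \ne f'$, since
otherwise $ff'$ would be a square in $\co(x_2)$. Put
$$
g \, = \, f + f' + 2s\, , \qquad g' \, = \, f + f' - 2s\, .
$$
These are conjugate elements of $K_3$ over $\co(x_2)$, and
\begin{equation}\label{fg}
f g \, = \, (f + s)^2\, , \qquad g g' \, = \, (f - f')^2\, .
\end{equation}
The element $f - f'$ generates $K_2$ over $\co(x_2)$. Hence $gg' \in \co(x_2)$ is nonzero and has class~$B_2$.

By Lemma~\ref{l2}(a) and~(\ref{fg}), the element $rg \in L_{2,n}$ is a square in $L_{1,n} = L_{2,n}(f - f')$. So either
$rg$ or $rg(f-f')^2 = rg'g^2$ is a square in $L_{2,n}$. Changing the sign of $s$ if necessary, we assume that $rg$ is.
Now take the norm from $L_{2,n}$ to $L_{3,n}$ and argue as in the proof of Lemma~\ref{l2}(b). We obtain that
\begin{equation}\label{alt}
\mbox{the norm of $g$ from $K_3$ to $\co(x_3)$ has class $\varnothing$ or $B_4$,}
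\end{equation}
the latter being possible only for $n \ge 4$.
\smallskip

{\em The points of odd order of $g$.} Regard $g$ as a function on $E_3$, and consider the points of $E_3$ at which
$x_2$ takes a given value $z \in D$.

If $z \notin B_2 \cup B_3$, then $K_2K_3$ is unramified over $z$. The function $f$ has even order at the points of $E_2$
over $z$, since its points of odd order in the strip lie over the points~(\ref{two}). By the first
equality in~(\ref{fg}), $g$ has even order at both points over $z$.

If $z$ is a pole of $P_3$, then there is one point over $z$, and the order of $g$ at it equals the order of $gg'$ at $z$.
It is odd for $z = e$ and even for the other pole.

If $z = c$, then there are two points over $z$. The sum of the orders of $g$ at them is the order of $gg'$ at $c$,
which is odd. So exactly one of the two orders is odd.

Thus $g$ has exactly two points of odd order in the strip. They are a point $u_0 \in \{0, 1/2\}$ with $X_3(u_0) = e$, and a
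point $t$ with $X_3(t) = c$. The point $t$ is not real, because $c \notin I_3$.
\smallskip

{\em The contradiction.} The norm of $g$ to $\co(x_3)$ can have odd order in $D$ only at the points
$X_3(u_0 + \rho_3)$ and $X_3(t + \rho_3)$. The first is an interior point of $I_3$, since $\rho_3 \ne 1/2$. The second lies
outside $I_3$. So these points are different and both belong to the class of the norm. This class is therefore
nonempty and contains no pole of $P_3$. But $B_4$ does contain a pole of $P_3$, which contradicts~(\ref{alt}).

Hence $P_n \circ \cdots \circ P_1$ is not a M\"obius map. Being analytic and different from the identity, it has finitely
many fixed points.

{\hfill $\Box$}
\medskip

{\tt Proof of Theorem~\ref{th1}'.} After a M\"obius conjugation we have $b = 0$. Write the points of $\delta$
as $e^{2\pi i t}$ and lift each step to an increasing map of $\re$ with $t < P(t) < t+1$. For a fixed $c \in D$, the lifts of
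the steps with poles $0, c$ generate a one-parameter group $P_c^{\rho}$, $\rho \in \re$, where $P_c^1(t) = t+1$.
For $c = 0$ it consists of the translations $R^{\theta}(t) = t + \theta$. Conjugation by $R^{\theta}$ takes $P_c^{\rho}$ to
$P_{c'}^{\rho}$ with $c' = e^{2\pi i \theta} c$.

By analyticity, the product of the lifts of $P_1, \ldots , P_n$ equals $R^1$. Moving all translations to the left, we obtain
\begin{equation}\label{word}
R^{\theta}\, Q_m \cdots Q_1 \, = \, R^1\, , \qquad Q_j = P_{c_j}^{\rho_j}\, , \quad c_j \ne 0\, , \quad \rho_j > 0\, ,
\end{equation}
where $\theta \ge 0$ is the total mass of the steps with $b_k = 0$. Two operations transform~(\ref{word}) into an equality
of the same form with the same $\theta$. We can merge two neighbouring factors having the same $c_j$. Since $R^1$
commutes with all lifts, we can also shift the factors cyclically, conjugating the one that passes $R^{\theta}$.
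If $\theta = 0$, neither operation changes the set of points $c_j$. Using these operations, we make $m$ as small as possible.

If $m = 0$, then all $b_k$ are zero. If $m = 1$, then the rotation $R^{1-\theta} = Q_1$ preserves the density
$1/|z - c_1|$, which has a unique maximum on $\delta$. Hence $\theta$ is an integer, and $\theta = 0$ because $\rho_1 > 0$.
In this case all $b_k$ are equal to $c_1$. It remains to exclude $m \ge 2$.

Let $m \ge 2$. Each $Q_j$ moves every point forward, so $\rho_j < 1$ for all $j$. By minimality, neighbouring factors have
different $c_j$, also after any cyclic shift. The step with poles $0, c$ and mass $1/2$ is the M\"obius map
\begin{equation}\label{H}
H_c(z) \, = \, \frac{c - z}{1 - \bar c z}\, .
\end{equation}
Indeed, $H_c$ is an orientation-preserving involution of $\delta$ that interchanges $0$ and $c$, and so
preserves $\mu_{0,c}$. In the hyperbolic plane, it is the half-turn about the midpoint of the segment $[0, c]$.

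Suppose at most one of the masses $\rho_j$ equals $1/2$. After a cyclic shift, only $\rho_m$ can. Then~(\ref{word}) shows that
$Q_m \cdots Q_1$ (if $\rho_m \ne 1/2$) or $Q_{m-1} \cdots Q_1$ (if $\rho_m = 1/2$) induces a M\"obius map of $\delta$.
This contradicts Theorem~\ref{th2}.

Suppose $\rho_i = \rho_j = 1/2$ with $i < j$. Take a hyperbolic line through the centers of the two half-turns, and let
$t \in \re$ correspond to one of its endpoints. Each half-turn interchanges the endpoints, so $Q_jQ_i(t) = t+1$.
All factors in~(\ref{word}) are increasing, and each nontrivial one moves all points strictly forward. So the left-hand
side takes $t$ beyond $t+1$, unless $m = 2$ and $\theta = 0$. In that case $H_{c_2} \circ H_{c_1}$ is the identity, whence
$c_1 = c_2$, contrary to minimality.

{\hfill $\Box$}

\bigskip
\begin{center}
\textbf{5. Generalization to arbitrary conics}
\end{center}
\medskip

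In this section conics are smooth, real or complex, and not necessarily nested. The coordinate $z$ identifies the complexification of
$\delta$ with the Riemann sphere. Let a conic $\alpha$ meet it in a set $B$ of four different points. Then the pairs of
points of $\delta$ joined by a tangent to $\alpha$ form a link $(B, a)$, see~\cite{GH, F}. The element $\pm a$ determines
$\alpha$ in its pencil. If $a$ has finite order, then this order is the number of sides of the Poncelet polygons of $\alpha$.

A sequence of conics $\alpha_1, \ldots , \alpha_n$ {\em closes} if there are infinitely many sequences
$z_0, \ldots , z_n = z_0$ of points of $\delta$ such that the line $z_{k-1}z_k$ touches $\alpha_k$ for each $k$. The sequence is
{\em reduced} if no two consecutive conics belong to one pencil with $\delta$. In the opposite case Poncelet's theorem allows one to replace
two sides by a diagonal, which touches a member of the same pencil (possibly degenerate) or has length zero.
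\begin{theorem}\label{th3}
Let $p \ge 2$ pencils of conics containing $\delta$ be given, each with four different base points. One can remove at most
$4(p-1)(p+3)$ conics from each pencil so that no reduced sequence of the remaining conics closes, whatever its length.
For $p = 2$, every removed conic has Poncelet polygons with at most $16$ sides.
\end{theorem}
{\tt Proof.} Consider the base sets of the given pencils. For a link $(B, a)$, let $N$ be the operation defined by the
list~(\ref{list}). We call the link {\em exceptional} if $N(B') = \varnothing$ or $N(B') = B''$ for some base sets $B', B''$
different from $B$ (the case $B' = B''$ is included). We remove the conics whose links are exceptional.

By Lemma~\ref{l2}(b), all subchains of a reduced chain without exceptional links are simple. By Lemma~\ref{l1}, such a chain has
$x_0 \ne x_n$. On the other hand, if a sequence of conics closes, then the algebraic set of closed broken lines contains an
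irreducible curve. Each vertex determines the others up to finitely many choices, so the coordinates on this curve are nonconstant.
They form a chain with $x_0 = x_n$. Thus no reduced sequence of the remaining conics closes.

It remains to count the exceptional links. The set $W = X^{-1}(B' \setminus B)$ is nonempty, satisfies $W = -W$, and has at most
eight points. Let $w \in W$. The entry $X(w+a)$ can be repeated in the list~(\ref{list}) only if $-w-2a \in W$. Hence, if
$N(B')$ is $\varnothing$ or $B''$, then
\begin{equation}\label{exc}
w + 2a \in W \qquad \mbox{or} \qquad X(w + a) \in B''\, .
\end{equation}
Fix $B'$ and $w$. The first condition holds for at most $32$ values of $a$. The second one holds, with some $B''$, for at most
$8(p-1)$ values. There are $p-1$ choices of $B'$, and $a, -a$ give the same conic. This yields the stated bound.

Let $p = 2$, so that $B'' = B'$. If $X(w+a) \in B'$, then either $w + a \in W$, or $X(w+a) \in B$. In the latter case
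$2(w+a) = 0$, and so $w + 2a = -w \in W$. Thus~(\ref{exc}) implies that for each $w \in W$, one of the points $w+a$, $w+2a$ is
in $W$. Iterating eight times, we visit some point of $W$ twice. Hence the order of $a$ is at most $16$.

{\hfill $\Box$}
\medskip

\begin{cor}\label{c3}
Let $P_1, \ldots , P_p$ be the Poncelet maps of ellipses that lie inside $\delta$, have no double contact with it, and belong to different
pencils. If their rotation numbers are irrational, then $P_1^m, \ldots , P_p^m$ freely generate a free group for all large $m$.
For $p = 2$ this holds for all $m \ge 1$.
\end{cor}
{\tt Proof.} The graph of $P_i^l$, $l \ne 0$, lies on the link $(B_i, l\rho_i)$. The elements $l \rho_i$ have infinite order and are
different for different $l$. So only finitely many of these links are exceptional, and none is for $p = 2$.

{\hfill $\Box$}
\medskip

In particular, two such Poncelet maps either commute, by Poncelet's theorem, or satisfy no relation at all.

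\bigskip
\begin{center}
\textbf{6. Ellipses and sums of masses}
\end{center}
\medskip

Steps with a common measure close when their masses add up to an integer. It turns out that the masses obey a relation of this
kind even if the measures are different. This gives a converse theorem with no condition on the position of the poles.
\begin{theorem}\label{th4}
Let $P_1, \ldots , P_n$ be steps with masses $\rho_1, \ldots , \rho_n$, each having two different poles, and let
$P_n \circ \cdots \circ P_1$ be the identity. Suppose $\sum_{k \in S} \rho_k \notin \frac12 \z$ for every nonempty proper subset
$S \subset \{1, \ldots , n\}$. Then all the steps have the same poles.
\end{theorem}
For ellipses the conclusion means that they belong to one pencil with $\delta$. For Emch's series it means that the circles
belong to two pencils, as in~\cite[Section 4]{AP}.
\smallskip

{\tt Proof.} Clearly $n \ge 2$, so $\rho_k \ne 1/2$ for all $k$. Consider the chain~(\ref{germs}), in which now $x_n = x_0$.
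Let $Y$ be the compact Riemann surface of the field $L_{0,n}$, and let $d$ be the degree of $x_0$ on $Y$. There are holomorphic
maps $u_k: Y \to E_k$ such that $x_{k-1} = X_k(u_k)$ and $x_k = X_k(u_k + \rho_k)$. Since the masses are real, the sets
$Y_+ = \{|x_k| < 1\}$, $\Gamma = \{|x_k| = 1\}$, $Y_- = \{|x_k| > 1\}$ do not depend on $k$.

Near a point of $\Gamma$ we have $x_k = P_k^{\varepsilon_k}(x_{k-1})$, where $\varepsilon_k = 1$ if $u_k$ is on the lower boundary
circle of the strip, and $\varepsilon_k = -1$ if it is on the upper one. Thus the generators of the field are single-valued
analytic functions of $x_0$ along each component of $\Gamma$. It follows that $\Gamma$ consists of $d$ ovals, that each $x_k$ maps each
oval $\gamma$ diffeomorphically onto $\delta$, and that different ovals have different sign vectors
$(\varepsilon_1(\gamma), \ldots , \varepsilon_n(\gamma))$. By~(\ref{germs}), one oval $\gamma_0$ has all signs positive.
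We orient the ovals as the boundary of $Y_+$.

The map $(x_0, \ldots , x_n) \mapsto (x_0^*, \ldots , x_n^*)$ fixes $\gamma_0$ pointwise, so it induces an antiholomorphic involution
of $Y$. This involution fixes $\Gamma$ pointwise and interchanges $Y_+$ and $Y_-$. The closure of a component of $Y_+$, together with its
image, is open and closed in $Y$. Hence $Y_+$ and $Y_-$ are connected. Therefore a real combination of the ovals is homologous to zero only
if all its coefficients are equal.

On each oval take the arc that starts at the point where $x_{k-1} = 1$ and along which $u_k$ decreases by $\rho_k$. It ends at the point
where $x_k = 1$. Let $\sigma_k$ be the sum of these $d$ arcs. Since $x_n = x_0$, we have
$\sigma_1 + \cdots + \sigma_n = -\sum_{\gamma} m(\gamma)\, \gamma$ with integers $m(\gamma)$.

Let $\omega$ be a holomorphic differential on $Y$. Its trace under $u_k$ is a holomorphic differential on $E_k$, say $\lambda_k\, du$.
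The sum $\sigma_k$ is the full preimage of two segments with increment $-\rho_k$. The cycle $\sum_{\gamma} \varepsilon_k(\gamma) \gamma$ is
the full preimage of the two boundary circles, each with increment $1$. Hence
$$
\int_{\sigma_k} \omega \ = \ -2\rho_k \lambda_k \ = \ -\rho_k \sum_{\gamma} \varepsilon_k(\gamma) \int_{\gamma} \omega\, .
$$
Summing over $k$, we see that every holomorphic differential vanishes on the real cycle
$$
\sum_{\gamma} \Bigl(\, \sum_{k=1}^n \varepsilon_k(\gamma) \rho_k \, - \, m(\gamma) \Bigr)\, \gamma\, .
$$
So this cycle is homologous to zero, and its coefficients are equal. Comparing those of $\gamma$ and $\gamma_0$, we find that the sum of
$2\rho_k$ over all $k$ with $\varepsilon_k(\gamma) = -1$ is an integer. By the hypothesis, the signs of each oval are all positive or all
negative. Thus $d \le 2$. Every $x_k$ has degree $d$, so $K_k = L_{0,n}$ for all $k$. Hence $K_k = K_{k+1}$ and $B_k = B_{k+1}$.

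{\hfill $\Box$}

\bigskip
\begin{center}
\textbf{7. Closing theorems without an invariant measure}
\end{center}
\medskip

We now show that Theorem~\ref{th1} does not extend to ellipses, and that the exceptions in Theorems~\ref{th3} and~\ref{th4} really occur.
We use biquadratic relations that become M\"obius maps on a quotient of the circle. The same mechanism is behind the
orthodiagonal polyhedra in~\cite{I}.
\begin{theorem}\label{th5}
For every $n \ge 5$ there are ellipses $\alpha_1, \ldots , \alpha_n$ inside $\delta$, no two in one pencil with $\delta$, such that every
point of $\delta$ is the first vertex of an inscribed convex $n$-gon whose $k$th side touches $\alpha_k$. Their Poncelet maps have no common
invariant probability measure.
\end{theorem}
{\tt Proof.} For $c = |c| e^{2i\psi}$, $0 < |c| < 1$, let $\alpha(c)$ be the ellipse centered at $0$ whose major axis has direction $\psi$
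and whose squared semiaxes are $(1 \pm |c|)/2$. The chord with ends $z = e^{i(\theta - \varphi)}$ and $w = e^{i(\theta + \varphi)}$,
$0 < \varphi < \pi/2$, is at distance $\cos \varphi$ from $0$ and has normal direction $\theta$. Comparing with the support function of the
ellipse, we see that the chord touches it if and only if $\cos 2\varphi = |c| \cos 2(\theta - \psi)$. Multiplying by $2zw$, we rewrite this
as $z^2 + w^2 = c + \bar c z^2 w^2$, that is,
$$
w^2 \, = \, H_c(z^2)\, ,
$$
with $H_c$ as in~(\ref{H}). While $z$ moves counterclockwise to $w$, the point $z^2$ moves to $H_c(z^2)$ by less than one turn. Since $H_c$ is
an involution, two such steps take $z$ to $-z$. So the step has mass $1/4$. Ellipses $\alpha(c)$ with different $c$ thus give different steps
of equal mass, and therefore belong to different pencils.

Take a convex hyperbolic $n$-gon in $D$, with sides numbered counterclockwise. The reflection in the $k$th side followed by the reflection in
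the next one is the counterclockwise rotation about their common vertex $v_k$ through twice the exterior angle. The product of these $n$
rotations is the identity. Lift each rotation to $\re$ with displacement in $(0,1)$. The product of the lifts is a translation by an integer,
which stays constant as the polygon is deformed. Shrink the polygon to the point $0$ by homotheties in the Klein model. The sum of the
exterior angles tends to $2\pi$, so this integer is $2$.

For $n \ge 5$ we can choose a polygon with all angles right and with no vertex at $0$. Then the rotations are the half-turns $H_{c_k}$, where
$v_k$ is the midpoint of $[0, c_k]$. Put $\alpha_k = \alpha(c_k)$. After the $n$ steps the point $z^2$ has made exactly two turns, so $z$ has
made exactly one. This gives the convex polygons.

A common invariant measure would be taken by $z \mapsto z^2$ to a measure invariant under all $H_{c_k}$. The map $H_{c_2} \circ H_{c_1}$ is a
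hyperbolic translation, so this measure is concentrated at the two ends of the line $v_1v_2$. Similarly, it is concentrated at the ends of
the line $v_2v_3$. These lines cross, so they have no common end, a contradiction.

{\hfill $\Box$}
\medskip

In these examples all the masses equal $1/4$. It remains open whether a reduced closing sequence of ellipses lying inside $\delta$, without
double contact, must always contain a step whose mass is a dyadic fraction.

\medskip

\end{document}
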